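\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed,geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Dlr}{\overleftrightarrow{D}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large\sc Effective operators of arbitrary dimension in\\[1ex]
$t$-channel single top production and decay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
NLO QCD predictions for $t$-channel single top production in the Standard Model Effective Field Theory have so far stopped at dimension 6. We extend them analytically to colour-singlet operators of every dimension. Two towers of operators, labelled by a spin $J$, span all Born amplitudes. We derive their real and virtual corrections for arbitrary $J$, with the full dependence on the top quark mass and spin. For the vector tower we also obtain the NLO coefficient functions of the leading high-energy terms in the inclusive cross section. Together with existing dimension-6 results, this gives the NLO correction to every term of order $1/\Lambda^4$ that is present at Born level. We also determine how dimension-8 operators enter the measurement of CP violation in the weak dipole operator.
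\end{abstract}

\section{Introduction}

Single top production in the $t$-channel tests the charged current of the top quark over a wide range of momentum transfer. The top quark is produced almost fully polarised, and its decay reveals that polarisation. Deviations from the Standard Model (SM) are described by the SM Effective Field Theory (SMEFT), an expansion in the inverse of a heavy scale $\Lambda$. Three operators interfere with the SM at order $1/\Lambda^2$ \cite{ZW}: the current operator $O^{(3)}_{\varphi Q}$, the weak dipole $O_{tW}$ and the four-quark operator $O^{(3)}_{qQ}$.

Their next-to-leading order (NLO) QCD corrections were computed for stable top quarks by Zhang \cite{Zhang}, and with the decay by de Beurs, Laenen, Vreeswijk and Vryonidou \cite{BLVV}. Neumann and Sullivan \cite{NS} added further dimension-6 operators in an off-shell calculation. NLO computations at dimension 6 are now automated \cite{SMEFTNLO,Ventura}.

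All these predictions are incomplete at order $1/\Lambda^4$. They contain squares of dimension-6 amplitudes, but no interference of dimension-8 amplitudes with the SM. The omission matters because the limits on $O^{(3)}_{qQ}$ rely on top quarks of large transverse momentum \cite{ATLAS}, where operators with more derivatives are enhanced. The dimension-8 operators are classified \cite{dim8}, and the running of the four-fermion ones has been studied \cite{BHP}. We are not aware of an NLO calculation of single top production that includes them.

In this paper we remove the restriction on the dimension. We introduce the currents
\begin{align}
\mathcal J_J(z)&=\bar d\,\slashed z\,(z\cdot i\Dlr)^{n}P_L\,u ,\nonumber\\
\mathcal O^V_J(z)&=\bar t\,\slashed z\,(z\cdot i\Dlr)^{n}P_L\,b ,\label{currents}\\
\mathcal O^T_J(z)&=-\partial_\nu\big[\bar t\,z_\mu\sigma^{\mu\nu}(z\cdot i\Dlr)^{n}P_L\,b\big].\nonumber
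\end{align}
Here $J=n+1\ge1$ and $\Dlr=\frac12(\overrightarrow D-\overleftarrow D)$. The vector $z$ is an auxiliary null vector, so that each current represents a symmetric traceless tensor of rank $J$. We show that the contractions $\mathcal J_J\cdot\mathcal O^{V,T}_J$ form a complete Born-level basis, and we compute their NLO corrections for all $J$. The main result is the one-loop formula \eqref{master}, together with the real-emission amplitude \eqref{real}.

Our assumptions are the following.
\begin{itemize}
\item We use five massless flavours, a unit CKM matrix and the flavour symmetry $U(2)_q\times U(2)_u\times U(3)_d$ of ref.~\cite{SMEFTNLO}. The second generation is left implicit.
\item We work at lowest order in the electroweak couplings. The decaying top quark and its $W$ boson are treated in the narrow width approximation (NWA).
\item Like ref.~\cite{BLVV}, we omit operators with a gluon field strength, which have no Born amplitude, and colour-octet operators, which do not interfere with singlet ones at Born level. Their interference with the SM starts at order $\alpha_s$.
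\end{itemize}
All results are analytic. We have not performed a numerical convolution with parton densities.

Section 2 constructs the basis. Section 3 contains the NLO calculation and its application to the inclusive cross section, the decay, the order $1/\Lambda^4$ and CP violation. We conclude in section 4.

\section{Single top production in the SM extended to arbitrary dimension}

Consider $u(p_1)+b(p_2)\to d(p_3)+t(p_4)$ with top mass $m$. We write $\hat s=(p_1+p_2)^2$, $\hat u=(p_1-p_4)^2$, $q=p_4-p_2$ and
\begin{gather}
Q^2=-q^2,\qquad \Sigma=Q^2+m^2=\hat s+\hat u,\nonumber\\
K_l=\tfrac12(p_1+p_3),\qquad K_h=\tfrac12(p_2+p_4),\qquad \nu=K_l\cdot K_h=\tfrac14(\hat s-\hat u).
\end{gather}
The flavour symmetry forces the three massless quarks to be left-handed. With $j^\mu=\bar u_d\gamma^\mu P_Lu_u$ and $h^\mu=\bar u_t\gamma^\mu P_Lu_b$ we define
\begin{equation}
S_V=j\cdot h,\qquad S_S=(j\cdot K_h)\,\bar u_tP_Lu_b,\qquad
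S_T=\bar u_t\tfrac12[\slashed j,\slashed q]P_Lu_b=2S_S-mS_V .
\end{equation}

We first show that every contact amplitude is a combination of $S_V$ and $S_T$ with coefficients polynomial in $\nu$ and $Q^2$. We use the standard description of operators by on-shell contact terms \cite{contact}. A contact amplitude is a polynomial in spinor brackets, linear in the top spinor $\langle4|$ or $[4|$. Eliminate $p_4$ and factor out all products $\langle ij\rangle[ji]$, which are polynomials in $\nu$ and $Q^2$. For each of the six possible top brackets, the three massless helicities then fix the monomial uniquely:
\begin{gather}
\langle43\rangle[12],\qquad [42]\langle23\rangle[12],\qquad [41]\langle13\rangle[12],\nonumber\\
\langle41\rangle\langle23\rangle[12]^2,\qquad \langle42\rangle\langle13\rangle[12]^2,\qquad [43]\langle13\rangle\langle23\rangle[12]^2 .
\end{gather}
The first two are proportional to $S_V$ and $S_S$. Momentum conservation and the Dirac equation reduce the next three to these. The Schouten identity for $[43][12]$ reduces the last. No step divides by an invariant or by $m$, which proves the statement.

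Next we show that the currents \eqref{currents} generate all such amplitudes. Their heavy-line vertices are $\Omega\,(z\cdot K_h)^nP_L$, with
\begin{equation}
\Omega_V=\slashed z,\qquad \Omega_T=\tfrac12[\slashed z,\slashed q].
\end{equation}
Symmetric traceless tensors in four dimensions are contracted according to
\begin{equation}
(z\cdot X)^J\cdot(z\cdot Y)^J=\sum_{k=0}^{\lfloor J/2\rfloor}\Big(-\frac14\Big)^k\binom{J-k}{k}(X^2Y^2)^k(X\cdot Y)^{J-2k}.
\label{contract}
\end{equation}
Any other pair of polynomials in $z$ follows by differentiating in $X$ and $Y$. Let $B^\Omega_J$ be the Born amplitude of $\mathcal J_J\cdot\mathcal O^\Omega_J$. To evaluate it we need $j\cdot K_l=0$, $h\cdot K_h=\frac m2\bar u_tP_Lu_b$ and the Fierz relation $(j\cdot p_2)(h\cdot p_3)=-\frac12\hat u\,S_V$. The latter gives
\begin{equation}
(j\cdot K_h)(h\cdot K_l)=\big(\nu-\tfrac14\Sigma\big)S_V+\tfrac12mS_S .
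\end{equation}
Only the $k=0$ term of eq.~\eqref{contract} reaches the highest power of $\nu$. For $B_J^V$ it equals $[\nu^nS_V+n\nu^{n-1}(j\cdot K_h)(h\cdot K_l)]/J$. For $B_J^T$ we use in addition the on-shell identity $\Omega_T\to2z\cdot K_h-m\slashed z$. In both cases
\begin{equation}
B^\Omega_J=\nu^{n}S_\Omega+\text{terms of lower degree in }\nu ,
\end{equation}
with coefficients polynomial in $Q^2$. The system is triangular with unit diagonal, so every contact amplitude has a unique expansion in the $Q^{2k}B^\Omega_J$. The first members are $B_1^V=S_V$, $B_1^T=S_T$ and
\begin{equation}
B_2^V=\tfrac18\big[(4\hat s-2m^2-3Q^2)\,S_V+mS_T\big].
\label{B2}
\end{equation}

The only non-polynomial term in the amplitude is the $W$ pole. Its residue is a product of on-shell three-point amplitudes. These have one structure on the light line and two on the heavy line, whatever the dimension of the operators. The most general colour-singlet Born amplitude is therefore
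\begin{equation}
\mathcal M=\sum_{J\ge1}\sum_{\Omega=V,T}c^\Omega_J(Q^2)\,B^\Omega_J,\qquad
c_J^\Omega=-\delta_{J1}\,\frac{g^2\kappa_\Omega}{2(Q^2+M_W^2)}+\text{polynomial in }Q^2 .
\label{born}
\end{equation}
In the normalisation of ref.~\cite{BLVV}, $\kappa_V=1+m^2C^{(3)}_{\varphi Q}/\Lambda^2+\dots$ and $\kappa_T=-4mC_{tW}^*/\Lambda^2+\dots$. All higher orders, including multiple insertions and shifts of the light-quark coupling, are absorbed in these two constants.

The contact terms are components of $SU(2)$ triplet--triplet operators, with one Higgs doublet in the tensor case. The term $Q^{2k}B^V_J$ first arises at dimension $4+2J+2k$, and $Q^{2k}B^T_J$ at dimension $6+2J+2k$. Another basis with the same Born amplitudes differs by operators with additional fields, such as a gluon field strength. The gluonic coefficients that we set to zero are those of the basis \eqref{currents}.

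\section{Analytic studies}

The Born amplitude \eqref{born} is a colour singlet on each quark line. A gluon connecting the two lines, whether real or virtual, therefore gives $\mathrm{Tr}\,T^a=0$ at NLO. The same holds for the counterterms of such diagrams. As in the SM \cite{SF,Harris}, we can correct one line at a time, and separate the $t$-channel from $s$-channel and $tW$ production in the usual way.

We renormalise each current in the $\overline{\rm MS}$ scheme, including its mixing with total derivatives, and then contract the two currents with eq.~\eqref{contract}. This defines the coefficients $c^\Omega_J$ at the scale $\mu$. Working with a null vector $z$ is the light-ray operator technique of ref.~\cite{BB}.

Both lines are treated at once. A massless quark of momentum $p$ absorbs momentum $q$ and turns into a quark of momentum $p'$ and pole mass $m$. For the light line $m=0$ and $\Omega=\Omega_V$. We put
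\begin{equation}
f(w)=w^n,\qquad \eta=m^2/\Sigma,\qquad\lambda=1-\eta,\qquad a=\frac{\alpha_sC_F}{4\pi}.
\end{equation}
By charge conjugation, the line $\bar d\to\bar u$ follows from $P_L\to P_R$ and a factor $(-1)^n$.

\subsection{Real emission}

Let a gluon be emitted with momentum $k$ and polarisation $e$, so that $q=p'+k-p$. The operator $z\cdot i\Dlr$ takes the value $w_1=z\cdot(p+q/2)$ before the emission and $w_2=w_1-z\cdot k$ after it. Summing over which of the $n$ covariant derivatives emits the gluon gives the divided difference of $f$. The matrix element of the current is thus
\begin{align}
g_sT^a\,\bar u(p')\bigg[&f(w_2)\frac{\Omega(\slashed p-\slashed k)\slashed e^*}{2p\cdot k}
-f(w_1)\frac{\slashed e^*(\slashed p'+\slashed k+m)\Omega}{2p'\cdot k}\nonumber\\
&+z\cdot e^*\,\frac{f(w_1)-f(w_2)}{z\cdot k}\,\Omega\bigg]P_Lu(p).
\label{real}
\end{align}
It vanishes for $e^*\to k$, as gauge invariance requires. The gluon-initiated channels follow by crossing. The last term is a polynomial in $z$ and has no soft or collinear singularity. The first two terms have the universal limits.

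\subsection{Virtual corrections}

We use Feynman gauge, $d=4-2\eps$ and an anticommuting $\gamma_5$. Now $q=p'-p$ and $2p\cdot p'=\Sigma$. We abbreviate
\begin{gather}
z_p=z\cdot p,\qquad z_{p'}=z\cdot p',\qquad \delta=z\cdot q,\qquad r=xp+yp',\qquad \Delta=r^2=\Sigma\,y(x+\eta y),\nonumber\\
f_{xy}=f\big(\tfrac12(z_p+z_{p'})-z\cdot r\big),\qquad \phi_{xy}=f_{xy}-f_{00}.
\end{gather}
The derivative $f'_{xy}$ is taken at the same argument. Double integrals run over $x,y\ge0$, $x+y\le1$, and single integrals over $[0,1]$. All expressions stand between $a\,\bar u(p')$ and $P_Lu(p)$, and the factor $(\mu^2e^{\gamma_E})^\eps$ is understood.

A gluon with both ends on the operator gives $z^2=0$, so three diagrams remain. In the vertex diagram we shift the loop momentum by $r$ and expand $f$ in the remaining loop momentum. Since $z^2=0$ and $\slashed z\Omega\slashed z=0$, the expansion stops at $f'$:
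\begin{equation}
D_1=\int\!dx\,dy\Big[-\Gamma(1+\eps)\Delta^{-1-\eps}f_{xy}\,\mathcal N_0+\tfrac12\Gamma(\eps)\Delta^{-\eps}\big(f_{xy}\,\mathcal N_1+f'_{xy}\,\mathcal N_2\big)\Big].
\end{equation}
The numerators are
\begin{align}
\mathcal N_0&=\gamma^\alpha(\slashed p'-\slashed r+m)\Omega(\slashed p-\slashed r)\gamma_\alpha
=2\Sigma(1-x-y-\eta y)\,\Omega+\hat{\mathcal N}_0,\nonumber\\
\hat{\mathcal N}_0&=2ym\,\slashed p\,\Omega+\gamma^\alpha\slashed r\,\Omega\,\slashed r\gamma_\alpha,\qquad
\mathcal N_1=\gamma^\alpha\gamma^\beta\Omega\gamma_\beta\gamma_\alpha,\\
\mathcal N_2&=\gamma^\alpha\big[\slashed z\,\Omega(\slashed p-\slashed r)+(\slashed p'-\slashed r+m)\Omega\,\slashed z\big]\gamma_\alpha .\nonumber
\end{align}
For the vector current they reduce on shell to
\begin{equation}
\hat{\mathcal N}_0=2(1-\eps)\Delta\,\slashed z+4ym\big[z_p-(1-\eps)z\cdot r\big],\qquad
\mathcal N_1=4(1-\eps)^2\slashed z,\qquad \mathcal N_2=0 .
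\label{NV}
\end{equation}
For the tensor current we use $\Omega_T\slashed z=-\slashed z\Omega_T=\delta\,\slashed z$ and find
\begin{gather}
\hat{\mathcal N}_0=2ym(2mz_p-\Sigma\slashed z)+\mathcal O(\eps),\qquad \mathcal N_1=\mathcal O(\eps^2),\nonumber\\
\mathcal N_2=2\delta\big[2\delta-m\slashed z+2\eps\,(ym\slashed z+xz_p-yz_{p'})\big].
\label{NT}
\end{gather}
In both cases $\hat{\mathcal N}_0/\Delta$ is integrable, so its $\mathcal O(\eps)$ terms can be dropped.

The other two diagrams join the one-gluon vertex of eq.~\eqref{real} to the incoming or the outgoing quark:
\begin{align}
D_2&=\Big(\frac1{\eps_{\rm UV}}-\frac1{\eps_{\rm IR}}\Big)\int\!dx\,\frac{2(1-x)}{x}\,\phi_{x0}\,\Omega ,\\
D_3&=\Gamma(\eps)\int\!dy\,(y^2m^2)^{-\eps}\,\phi_{0y}\Big[\frac{2(1-y)}{y}+\frac{m\slashed z}{z_{p'}}\Big]\Omega .
\end{align}
For $m=0$, $D_3$ is the mirror image of $D_2$. Wave-function renormalisation adds $f_{00}\Omega$ times $-\frac12(1/\eps_{\rm UV}-1/\eps_{\rm IR})$ for each massless leg, and times $-\frac12[3/\eps+3\ln(\mu^2/m^2)+4]$ for the top quark.

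Within $D_1$, only the first term of $\mathcal N_0$ is infrared singular. It gives $-\int dx\,dy\,A_{12}\,\Delta^{-\eps}f_{xy}\,\Gamma(1+\eps)\,\Omega$, where
\begin{equation}
A_{12}=\frac{2(1-x)}{xy}-\frac{2(x+\eta)}{x(x+\eta y)}=\frac2y\Big[\frac{1-y}{x+\eta y}-1\Big].
\label{A12}
\end{equation}
We split
\begin{equation}
f_{xy}=f_{00}+\phi_{x0}+\phi_{0y}+\hat\phi_{xy},
\end{equation}
so that $\hat\phi_{xy}$ is a polynomial divisible by $xy$ and gives a finite integral. We treat the other three terms in turn.

\emph{The term $f_{00}$.} The integral factorises for $x=\rho(1-\tau)$, $y=\rho\tau$. Define $L=\ln(\mu^2/\Sigma)$, $L_m=\ln(\Sigma/m^2)$ and $\omega=m^2L_m/Q^2$. We need
\begin{gather}
\int\!d\rho\,\frac{1-\rho}{\rho^{1+2\eps}}=-\frac1{2\eps(1-2\eps)},\nonumber\\
\int\!\frac{d\tau}{[\tau(1-\lambda\tau)]^{1+\eps}}=-\frac1\eps+L_m+\eps\Big[2\,\mathrm{Li}_2(\lambda)+\frac{L_m^2}2\Big]+\mathcal O(\eps^2).
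\end{gather}
For $m=0$ the double integral is instead $-2\Gamma(1+\eps)\Gamma(-\eps)^2\Sigma^{-\eps}/\Gamma(2-2\eps)$. Adding the wave functions and removing their ultraviolet pole gives $(V-L+\omega)f_{00}\,\Omega$. For the heavy and the light line respectively,
\begin{align}
V_h&=Z_\eps\Big[-\frac1{\eps^2}+\frac{L_m-5/2}{\eps}\Big]+2\,\mathrm{Li}_2(\lambda)+\frac{L_m^2+L_m}{2}-6+\omega,\nonumber\\
V_l&=Z_\eps\Big[-\frac2{\eps^2}-\frac3\eps\Big]-8+\frac{\pi^2}3 ,
\label{V}
\end{align}
with $Z_\eps=\Gamma(1+\eps)(\mu^2e^{\gamma_E}/\Sigma)^\eps$. On the light line $\Sigma=Q^2$ and $\omega=0$.

\emph{The term $\phi_{x0}$.} We integrate over $y$ with the first form of eq.~\eqref{A12}. The collinear pole $2(1-x)/(x\eps)$ cancels the infrared pole of $D_2$ and leaves the kernel
\begin{equation}
A_1(x)=\frac{2(1-x)}x\ln\frac{\mu^2}{x(1-x)\Sigma}+\frac{2(x+\eta)}{x\eta}\ln\Big(1+\eta\,\frac{1-x}x\Big).
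\end{equation}

\emph{The term $\phi_{0y}$.} We integrate over $x$ with the second form of eq.~\eqref{A12}. The logarithm of $m$ cancels against the first term of $D_3$ and leaves
\begin{equation}
A_2(y)=\frac{2(1-y)}y\Big[1+\ln\frac{\mu^2}{y(1-\lambda y)\Sigma}\Big].
\end{equation}
For $m=0$ both terms are treated like $\phi_{x0}$. The result is the limit $\eta\to0$ of $A_1$ and $A_2$, where the two kernels coincide.

The renormalised one-loop matrix element, for any $J$ and either current, is therefore
\begin{equation}
\boxed{\;\langle\mathcal O^\Omega_J\rangle^{(1)}=a\,\bar u(p')\Big\{\big[(V-L+\omega)f_{00}+R\big]\,\Omega+E_\Omega\Big\}P_Lu(p)\;}
\label{master}
\end{equation}
with
\begin{equation}
R=\int\!dx\,A_1\,\phi_{x0}+\int\!dy\,A_2\,\phi_{0y}-\int\!dx\,dy\,A_{12}\,\hat\phi_{xy}.
\end{equation}
The terms $E_\Omega$ collect eqs.~\eqref{NV} and \eqref{NT} and the second term of $D_3$:
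\begin{align}
E_V&=\int\!dx\,dy\,f_{xy}\Big[2\Big(\ln\frac{\mu^2}\Delta-3\Big)\slashed z-\frac{4m\,(z_p-z\cdot r)}{\Sigma\,(x+\eta y)}\Big],\\
E_T&=\int\!dx\,dy\,\Big\{f_{xy}\frac{2m\slashed z-4\eta z_p}{x+\eta y}
+\delta f'_{xy}\Big[(2\delta-m\slashed z)\ln\frac{\mu^2}\Delta+2(ym\slashed z+xz_p-yz_{p'})\Big]\Big\}\nonumber\\
&\quad-\frac{m\,\delta\,\slashed z}{z_{p'}}\int\!dy\,\phi_{0y}\ln\frac{\mu^2}{y^2m^2}.
\end{align}
Both $R$ and $E_\Omega$ are finite polynomials in $z$, ready for the contraction \eqref{contract}.

All remaining poles are in $V$, and they are the SM poles multiplying the Born amplitude. Any subtraction scheme for the SM process \cite{Harris,CET} therefore applies unchanged. Equations~\eqref{real} and \eqref{master} then determine every infrared-safe observable at NLO, including the top spin, to all orders in $1/\Lambda$.

We will need the vector current at $\delta=0$. There $f_{xy}=(z_p\xi)^n$ with $\xi=1-\rho$, and it is simplest to integrate $D_1$ over $\tau$ directly. The braces in eq.~\eqref{master} become
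\begin{equation}
z_p^n\Big[\Big(V+2v_n-\frac{n\,\omega}{n+2}\Big)\slashed z-\frac{4mL_m}{(n+2)Q^2}\,z_p\Big],
\label{delta0}
\end{equation}
where
\begin{equation}
v_n=\int\!d\xi\,(\xi^n-1)\Big[\frac{1+\xi^2}{1-\xi}\ln\frac{\mu^2}{(1-\xi)^2\Sigma}-(1-\xi)\Big],\qquad v_1=-\frac43L-\frac{26}9 .
\end{equation}

Two checks are immediate. First, for $n=0$ we recover the known heavy-to-light vector form factors \cite{BFPS}. For the tensor current at $Q^2=\delta=0$ and $\mu=m$ we recover the finite part $-6-\pi^2/12$ familiar from $b\to s\gamma$. Second, the ultraviolet poles at $\delta=0$ sum to $-\gamma^\Omega_J/\eps$, with
\begin{equation}
\gamma^T_J=4\sum_{k=1}^J\frac1k-3,\qquad \gamma^V_J=\gamma_J^T-\frac2{J(J+1)} .
\end{equation}
These are the transversity and non-singlet twist-two anomalous dimensions \cite{anom}.

\subsection{Inclusive single top production}

We now integrate over the radiation for the vector tower. Let $P_1$ and $P_2$ be the proton momenta, $S=2P_1\cdot P_2$, and define for each line $x_i=\Sigma/(2P_i\cdot q)$, with $q$ the momentum it absorbs. Summed over the top spin, the cross section is a contraction of two hadronic tensors \cite{SF},
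\begin{equation}
d\sigma=\frac1{2S}\frac{d^4q}{(2\pi)^4}\sum_{J,J'}c^V_Jc_{J'}^{V*}\;W^l_{JJ'}\cdot W^h_{JJ'} .
\end{equation}
Each tensor is a polynomial in $z\cdot P$, $z'\cdot P$, $z\cdot q$, $z'\cdot q$, $z\cdot z'$ and $\varepsilon(z,z',P,q)$. At fixed $x_1$, $x_2$ and $Q^2$, the contraction is thus a polynomial in $S$ of degree $J+J'$.

The highest power requires the term $(z\cdot P)^J(z'\cdot P)^{J'}$ in both tensors. We isolate it by setting $z'=z$ and $z\cdot q=0$, and write
\begin{equation}
W_{JJ'}=\frac{4\pi}{\Sigma}\,(x\,z\cdot P)^{N+2}F_{nn'}(x,Q^2),\qquad N=n+n' .
\end{equation}
With $d^4q=\pi Q^2(Q^2+m^2)\,dx_1dx_2dQ^2/(2Sx_1^2x_2^2)$ and $\hat s=x_1x_2S$, this gives
\begin{equation}
\frac{d\sigma}{dx_1dx_2dQ^2}=\frac1{16\pi}\sum_{n,n'}c^V_Jc^{V*}_{J'}\Big(\frac{\hat s}2\Big)^{N}\Big[F^l_{nn'}(x_1)\,F^h_{nn'}(x_2)+\mathcal O(1/\hat s)\Big],
\label{incl}
\end{equation}
to which the term with the protons exchanged is added. At Born level $F^l=u+(-1)^N\bar d$ and $F^h=b$.

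At NLO, $F_{nn'}$ is the usual convolution of $\overline{\rm MS}$ parton densities with coefficient functions $C^i_{nn'}(\chi)$, where $i=q,g$ and $\chi=\Sigma/(2p\cdot q)$. The $C^i_{00}$ are the known coefficient functions of the charged-current structure function $F_2$. The massless ones are in ref.~\cite{BBDM}. The massive ones are $\frac{\alpha_s}{2\pi}H^i_2$ of ref.~\cite{GKR}. We only need the difference from these.

Choose a frame with $\mathbf p_\perp=0$, so that $\mathbf q^2=Q^2$. Let the outgoing massless parton have transverse momentum $\mathbf k$ and carry the fraction $\zeta=1-\xi$ of $z\cdot p$. In the gauge $z\cdot e=0$ the last term of eq.~\eqref{real} vanishes. The other two are light-front splitting amplitudes \cite{LB}, weighted by the $n$th power of the momentum fraction of the struck parton. A struck antiquark carries an extra $(-1)^n$.

Relative to the Born term, the emission probability is $\frac{\alpha_sT_i}{2\pi}\,G^i_{nn'}\,d\xi\,d^2\mathbf k/\pi$, with $T_q=C_F$, $T_g=\frac12$ and
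\begin{align}
G^q_{nn'}&=\frac{1+\xi^2}{\zeta}\,\mathbf a_n\cdot\mathbf a_{n'}+\frac{\zeta^3m^2}{D^2},
&\mathbf a_n&=\xi^n\frac{\mathbf k}{\mathbf k^2}-\frac{\boldsymbol\kappa}{D},\nonumber\\
G^g_{nn'}&=(\xi^2+\zeta^2)\,\mathbf b_n\cdot\mathbf b_{n'}+\frac{(-\zeta)^Nm^2}{D'^2},
&\mathbf b_n&=\xi^n\frac{\mathbf k}{\mathbf k^2}-(-\zeta)^n\frac{\mathbf k-\mathbf q}{D'} .
\end{align}
Here $\boldsymbol\kappa=\mathbf k-\zeta\mathbf q$, $D=\boldsymbol\kappa^2+\zeta^2m^2$ and $D'=(\mathbf k-\mathbf q)^2+m^2$. The $m^2$ terms come from helicity flip. The on-shell condition reads $D=\xi\zeta\Sigma(1-\chi)/\chi$, and requires
\begin{equation}
\xi\ge\xi_0=\frac{\eta\chi}{1-\lambda\chi}.
\end{equation}

The factor $x^{N}$ extracted from $W_{JJ'}$ weights the probability by $\chi^{-N}$. In the interference with the Born term, a factor $z_p$ in eq.~\eqref{delta0} counts as $\frac m2\slashed z$. The $n$-dependent mass terms then cancel, and only $v_n$ survives. Hence
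\begin{align}
C^i_{nn'}-C^i_{00}=\frac{\alpha_sT_i}{2\pi}\bigg\{&\delta_{iq}\,(v_n+v_{n'})\,\delta(1-\chi)\nonumber\\
&+\frac{\Sigma}{\chi^2}\int_{\xi_0}^1\!d\xi\,\xi\zeta\,\big\langle\chi^{-N}G^i_{nn'}-G^i_{00}\big\rangle\bigg\},
\label{Cdiff}
\end{align}
where the brackets denote the average over the direction of $\boldsymbol\kappa$.

This difference is finite in four dimensions. The collinear point $\mathbf k=0$ lies at $\xi=\chi$, where $(\xi/\chi)^N-1$ vanishes, and the soft singularity does not depend on $n$ or $n'$. The gluon channel of the light line has a second collinear point, at $\zeta=\chi$. For even $N$ it cancels in the same way. For odd $N$, $G^g_{nn'}$ is odd under exchange of the two outgoing quarks, and eq.~\eqref{Cdiff} is replaced by $C^g_{nn'}=0$.

The dimension-8 interference corresponds to $(n,n')=(1,0)$. In the quark channel we use
\begin{equation}
\Big\langle\frac1{\mathbf k^2}\Big\rangle=\frac{\chi}{\zeta\Sigma\,|\xi-\chi|},\qquad
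\Big\langle\frac{\mathbf k\cdot\boldsymbol\kappa}{\mathbf k^2}\Big\rangle=\theta(\xi-\chi).
\end{equation}
The second line of eq.~\eqref{Cdiff} then reduces to
\begin{equation}
\frac1{\chi^2}\Big[\int_{\xi_0}^\chi\!d\xi\,(1+\xi^2)+\frac\chi{1-\chi}\int_\chi^1\!d\xi\,(1+\xi^2)-2\xi_0\Big],
\end{equation}
so that
\begin{equation}
C^q_{10}=C^q_{00}+\frac{\alpha_sC_F}{2\pi}\bigg\{-\Big(\frac43L+\frac{26}9\Big)\delta(1-\chi)+\frac{7\chi+\chi^2+2\chi^3-9\xi_0-\xi_0^3}{3\chi^2}\bigg\}.
\label{C10}
\end{equation}
The SM $K$-factor therefore does not describe this term, even in the high-energy limit.

Equation~\eqref{C10} allows a check of the finite parts. The light-front commutator of $\mathcal O_2^V$ with $\mathcal O_1^{V\dagger}$ is the momentum operator of $b$ minus that of $t$. As in the Adler sum rule, $\int d\chi\,\chi\,C^q_{10}$ must then receive no correction when the factorisation scale equals $\mu$. At $\mu^2=\Sigma$, in units of $\alpha_sC_F/2\pi$, we find
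\begin{center}
\begin{tabular}{l|ccc|c}
 & $C^q_{00}$ from \cite{BBDM,GKR} & virtual & real & sum\\ \hline
$m=0$ & $3/18$ & $-52/18$ & $49/18$ & $0$\\
$Q^2=0$ & $59/18$ & $-52/18$ & $-7/18$ & $0$
\end{tabular}
\end{center}
The three entries in each row are computed independently.

\subsection{Top quark decay and multiple operator insertions}

With an on-shell $W$ boson, the decay $t\to Wb$ involves only $\kappa_V\mathcal O_1^V+\kappa_T\mathcal O_1^T$. Contact terms have no $W$ pole and drop out in the NWA. The NLO decay amplitudes follow from the $n=0$ case of eqs.~\eqref{real} and \eqref{master}, by conjugation and crossing to $Q^2=-M_W^2$. Since $\Sigma=m^2-M_W^2>0$, no branch cut is crossed. The NLO corrections for these two couplings are known \cite{Zdecay}.

The full process is the production spin density matrix contracted with the decay matrix, divided by the width computed with the same couplings. This normalised decay matrix depends only on $\kappa_T/\kappa_V$. The prescription of ref.~\cite{BLVV}, with insertions in both production and decay and a recomputed width, thus extends to all orders in $1/\Lambda$.

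\subsection{Results at order $1/\Lambda^4$}

A dimension-8 four-quark operator has at most two derivatives, and at most one if it contains $t_R$ and hence a Higgs field. The complete coefficients through this order are therefore
\begin{gather}
c_1^V=-\frac{g^2\kappa_V}{2(Q^2+M_W^2)}+\frac{2C^{(3)}_{qQ}}{\Lambda^2}+\frac{C_QQ^2}{\Lambda^4},\nonumber\\
c_1^T=-\frac{g^2\kappa_T}{2(Q^2+M_W^2)}+\frac{mC_T}{\Lambda^4},\qquad c_2^V=\frac{C_2}{\Lambda^4}.
\label{dim8}
\end{gather}
Operators with two extra Higgs fields only shift $\kappa_\Omega$ and $C^{(3)}_{qQ}$. Three new parameters remain. The coefficients $C_Q$ and $C_2$ multiply Hermitian operators and are real, while $C_T$ is complex.

The parameters $C_Q$ and $C_T$ multiply the SM and dipole currents by functions of the momentum transfer between the lines. They can be included by rescaling existing amplitudes, at any order in QCD as long as no colour is exchanged between the lines. Only $C_2$ needs a new calculation. Spin-2 terms play a similar role in Drell--Yan production at dimension 8 \cite{ABMP}, and NLO corrections for a massless spin-2 current are known from graviton exchange \cite{MRSN}.

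For $J=2$ the one-loop matrix element of the light line is symmetric in $z_p$ and $z_{p'}$, and hence proportional to the Born tensor $(z\cdot j)(z\cdot K_l)$. This tensor is transverse to $q$, so all terms containing $\delta$ drop out of the heavy line. Equation~\eqref{delta0} then gives the one-loop amplitude in closed form:
\begin{align}
\mathcal M^{(1)}_2=\frac{a\,C_2}{\Lambda^4}\bigg\{&\Big[V_l+V_h-\frac83\ln\frac{\mu^4}{Q^2(Q^2+m^2)}-\frac{104}9-\frac{m^2L_m}{3Q^2}\Big]B_2^V\nonumber\\
&-\frac{4mL_m}{3Q^2}\,\nu\,S_S\bigg\},
\label{M2}
\end{align}
with $B_2^V$ from eq.~\eqref{B2}. The real emission is eq.~\eqref{real} with $f(w)=w$.

The only other Born-level term at order $1/\Lambda^4$ is the square of the dimension-6 colour-octet amplitude, whose NLO correction is available from ref.~\cite{SMEFTNLO}. Under the assumptions of section 1, every Born-level term of this order is therefore now known at NLO.

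\subsection{CP violation in single top}

Write the Born amplitude \eqref{born} as $\mathcal M=\mathcal A\,S_V+\mathcal B\,S_T$. From $\slashed j\,|2]=2|3\rangle[12]$ and $j\cdot q=0$ we obtain
\begin{equation}
\mathcal M=2[12]\;\bar u_t\,(\mathcal A-\mathcal B\,\slashed p_1)\,|3\rangle .
\end{equation}
In the top rest frame we use the axes of ref.~\cite{BLVV}, with $\hat z$ along $\vec p_3$ and $\hat y$ along $\vec p_3\times\vec p_1$. The spinor $|3\rangle$ gives spin up along $\hat z$, and the spin state of the top quark is proportional to
\begin{equation}
\big[\mathcal A(\hat s-m^2)-\mathcal B\,mQ^2\big]\,|\!\uparrow\rangle+\mathcal B\sqrt{-\hat s\hat uQ^2}\;|\!\downarrow\rangle .
\end{equation}
To all orders in $1/\Lambda$, the normal polarisation at Born level is therefore
\begin{equation}
P_y=\frac{2\sqrt{-\hat s\hat uQ^2}\;\mathrm{Im}(\mathcal A^*\mathcal B)}
{|\mathcal A|^2(\hat s-m^2)-2mQ^2\,\mathrm{Re}(\mathcal A^*\mathcal B)+|\mathcal B|^2Q^2(\hat s-Q^2)} .
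\end{equation}
Inserting eq.~\eqref{dim8}, we see that through order $1/\Lambda^4$ production measures
\begin{equation}
\mathrm{Im}\,\kappa_T-\frac{2m\,(Q^2+M_W^2)}{g^2\Lambda^4}\,\mathrm{Im}\,C_T ,
\end{equation}
whereas the decay measures $\mathrm{Im}\,\kappa_T$ alone. The $Q^2$ dependence of $P_y$, or a comparison with the decay, separates the dipole from its dimension-8 partner.

Ref.~\cite{BLVV} found numerically that the SM and its three CP-even benchmarks give no asymmetry in the lepton angle $\cos\theta^y_\ell$. This holds exactly at fixed NLO in the NWA, for all real $c^\Omega_J$. Since $\Delta>0$ in production and in decay, the integrals in eq.~\eqref{master} are real, as are the coefficients in eq.~\eqref{real}. Each Levi-Civita tensor from a Dirac trace then comes with one factor of $i$. Terms with an odd number of these tensors are imaginary and drop out of the cross section. The rest depends only on scalar products, and is even under spatial reflection. The asymmetry is odd under reflection, so it vanishes for reflection-symmetric cuts.

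\section{Conclusions}

We have extended the NLO QCD description of $t$-channel single top production and decay from dimension 6 to colour-singlet operators of arbitrary dimension. Two towers of currents span the Born amplitudes, and eqs.~\eqref{real} and \eqref{master} give their real and virtual corrections for every spin. For the vector tower, eq.~\eqref{Cdiff} gives the integrated corrections to the leading high-energy terms. The results reproduce the known form factors and anomalous dimensions, and satisfy an Adler-type sum rule in both limits we tested.

At order $1/\Lambda^4$ there are three new parameters. Two can be included by rescaling existing amplitudes, and the third has the one-loop amplitude \eqref{M2}. The truncation error of a dimension-6 fit can thus be assessed with the dimension-8 terms themselves, at the QCD accuracy of the fit.

Gluonic and colour-octet operators beyond dimension 6, whose interference with the SM begins at order $\alpha_s$, remain to be included. So do off-shell effects and a numerical study for the LHC.

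\end{document}
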